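# A quasi-polynomial Monte Carlo method for multiple quantile hedging in non-linear markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiple quantile hedging price of Bénézet, Chassagneux and Yang in complete markets whose driver is Lipschitz, with no linearity or convexity assumption. We first show that Kantorovitch duality holds in every such market. We then assume that one traded risk carries a premium and does not affect the claim. The dual problem is then solved by an iteration on linear problems, which contracts however large the frictions are. This gives a Monte Carlo algorithm that prices a claim on $m$ Brownian factors and $n$ dates within $\varepsilon$ at cost $(mn/\varepsilon)^{O(\log(1/\varepsilon))}$, whatever the number of quantile constraints. Without the extra premium, the cost is still polynomial in $m$ and $n$ at any fixed accuracy.

## 1 Introduction

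This work concerns the computation of partial hedging prices in markets with frictions. In the multiple quantile hedging (MQH) problem of Bénézet, Chassagneux and Yang [1], terminal wealth must exceed $N$ random levels, each with a prescribed probability. Quantile hedging [2] and P&L matching [3] are special cases.

It is shown in [1] that the MQH price is the value of a non-linear transport problem. In linear markets, this problem has a dual formulation and can be solved by stochastic gradients, at a cost that is insensitive to the dimension and to path dependence. Finding an efficient algorithm for non-linear markets is left there as one of two main open questions. A different rate for borrowing is already enough to lose the linear method. The deflator must then be controlled, in its volatility as well as in its drift, and the associated equation is fully non-linear.

The available methods for non-linear markets start from the dynamic programming equation of Bouchard, Elie and Touzi [4], which has one additional state variable per constraint [3]. For a single quantile, Bénézet, Chassagneux and Reisinger [5] prove that a grid scheme converges. Bénézet, Nefzaoui-Blanchard and Pulido [6] obtain a rate for the approximation by piecewise constant controls. Grid methods have a cost that is exponential in the number of factors and of constraints. Multilevel Picard methods [7] avoid this growth for semilinear equations, hence for replication, but do not cover quantile constraints. The probabilistic scheme of [8] applies to fully non-linear equations, but needs one layer of conditional expectations per time step.

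We make three contributions.

First, Kantorovitch duality holds for every Lipschitz driver (Theorem 2.1). For one constraint, convexity of the price and a dual formula for convex drivers go back to Bouchard, Elie and Réveillac [9]. Related results for expectation constraints are in [10].

Second, the dual function is characterised by an equation with bounded controls and a single additional state variable, for any $N$ and without convexity (Proposition 3.1).

Last, suppose that some traded risk has a premium and does not enter the data. One further independent asset whose expected return exceeds the borrowing rate is enough. Then $O(\log(1/\varepsilon))$ layers of conditional expectations suffice, and the price is computed within $\varepsilon$ at cost $(mn/\varepsilon)^{O(\log(1/\varepsilon))}$ (Theorem 3.1). The frictions need not be small, smooth or convex. To our knowledge, this is the first cost bound for a non-linear quantile hedging problem that avoids exponential growth in the dimension, the number of dates and the number of constraints.

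The contraction behind the last result is of the type introduced by Cordes [11] and used for Bellman equations in [12]. Conditions of this type usually restrict the oscillation of the coefficients. Here a suitable norm removes the restriction, because only one coordinate is controlled. We also borrow randomisation over a short time interval from [9, 1], an occupation estimate in the style of Krylov [13] with the bootstrap of [14], Gaussian weights for derivatives from [8], and gradient-free ascent from [15].

The result has limits. The bound is quasi-polynomial, not polynomial, and its constants deteriorate as the extra premium vanishes. Without that premium we only prove polynomial dependence on $m$ and $n$ at fixed accuracy (Corollary 3.1).

Section 2 recalls the problem and proves duality. Section 3 studies the dual equation and the algorithm.

**Notations.** We write $[N]=\{1,\dots,N\}$ and identify a law $\mu$ on $[N]$ with a vector of $\mathbb R^N$. The norm of $L^2(\mathbb P)$ is $\|\cdot\|_2$, and $\mathbb E_t$ is the conditional expectation at time $t$. The constant $C$ may change from line to line. It depends only on $(L,T)$ in Section 2, and only on $(L,T,\lambda)$ in Section 3.

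## 2 Multiple quantile hedging in non-linear markets

### 2.1 Financial setting

Let $\mathbf W$ be a multidimensional Brownian motion on $[0,T]$, with its augmented filtration $(\mathcal F_t)$. An initial capital $y$ and a square integrable progressive strategy $\nu$ generate the wealth
$$Y^{y,\nu}_t=y-\int_0^t f(s,Y^{y,\nu}_s,\nu_s)\,ds+\int_0^t\nu_s\cdot d\mathbf W_s .$$

**Assumption 2.1.** There are constants $L,K\ge1$ such that:

1. $f$ is progressively measurable, $L$-Lipschitz in $y$ and in $\nu$, and $|f(t,0,0)|\le K$.
2. The levels $G^1\le\dots\le G^N$ are $\mathcal F_T$-measurable and bounded by $K$.

Every $\xi\in L^2(\mathcal F_T)$ is replicated by a unique wealth process $Y[\xi]$ and strategy $Z[\xi]$. We use the following facts from [16]:
$$|Y_0[\xi]-Y_0[\xi']|\le C\|\xi-\xi'\|_2,\qquad |Y_t[\xi]|^2+\mathbb E\int_0^T|Z_s[\xi]|^2ds\le CK^2\quad\text{if }|\xi|\le K. \tag{2.1}$$
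Moreover, $Y_t[\sum_i\mathbf 1_{E_i}\xi^i]=\sum_i\mathbf 1_{E_i}Y_t[\xi^i]$ for every finite $\mathcal F_t$-measurable partition $(E_i)$. We call this property locality.

### 2.2 The problem and its dual formulation

The MQH price is
$$V(\mu)=\inf\big\{y:\ \exists\nu,\ \mathbb P(Y_T^{y,\nu}\ge G^j)\ge\mu(\{j,\dots,N\})\text{ for all }j\big\}.$$
It is non-decreasing for the first order stochastic dominance. A *plan* is an $\mathcal F_T$-measurable random variable $\chi$ with values in $[N]$. The Monge representation of [1, Section 2] states that
$$V(\mu)=\inf\{Y_0[G^\chi]:\ \chi\text{ is a plan with law }\mu\}. \tag{2.2}$$
In particular, levels that are not charged by $\mu$ can be deleted.

**Lemma 2.1.** *Under Assumption 2.1, the following hold.*

1. $|V(\mu)-V(\mu')|\le CK|\mu-\mu'|_1^{1/2}$.
2. *For every integer $N'\ge1$, there is an explicit law $\mu'$ with at most $N'$ atoms such that $|V(\mu)-V(\mu')|\le CK/\sqrt{N'}$.*
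3. *$V$ is convex.*

**Proof.** 1. Since $\mathcal F_T$ has no atom, a plan with law $\mu$ can be changed into one with law $\mu'$ on an event of probability $\frac12|\mu-\mu'|_1$. Apply (2.1).

2\. Let $\mu'$ be uniformly distributed on the quantiles of $\mu$ of orders $1/N',2/N',\dots,1$. Then $\mu'$ dominates $\mu$, and their survival functions differ by at most $1/N'$. Given $\chi$ with law $\mu$, choose an event of probability $1/N'$ on which $\chi$ takes its lowest values, and replace $\chi$ by $N$ there. The new law dominates $\mu'$. By (2.1), $V(\mu)\le V(\mu')\le V(\mu)+CK/\sqrt{N'}$.

3\. Take plans $\chi^0,\chi^1$ with laws $\mu^0,\mu^1$, and $p\in(0,1)$. Choose $E_\delta\in\mathcal F_\delta$ of probability $p$. Let $\chi_\delta$ equal $\chi^1$ on $E_\delta$ and $\chi^0$ elsewhere.

As $\delta\to0$, $\mathbb E_\delta[\mathbf 1_{\chi^i=j}]\to\mu^i_j$ in $L^2$, so the law of $\chi_\delta$ tends to $p\mu^1+(1-p)\mu^0$. By (2.1), the driver contributes $O(\sqrt\delta)$ on $[0,\delta]$. By locality,
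$$Y_0[G^{\chi_\delta}]=\mathbb E\big[\mathbf 1_{E_\delta}Y_\delta[G^{\chi^1}]+\mathbf 1_{E_\delta^c}Y_\delta[G^{\chi^0}]\big]+O(\sqrt\delta)\longrightarrow pY_0[G^{\chi^1}]+(1-p)Y_0[G^{\chi^0}].$$
We conclude with item 1. ∎

For $\Phi\in\mathbb R^N$, define
$$J(\Phi)=\inf_\chi\big\{Y_0[G^\chi]-\mathbb E[\Phi^\chi]\big\},\qquad D(\Phi)=J(\Phi)+\Phi\cdot\mu,$$
where the infimum is over all plans. The function $D$ is concave and $2$-Lipschitz for $|\cdot|_\infty$, and $|D(0)|\le CK$. It is unchanged when the same constant is added to all the $\Phi^j$.

**Theorem 2.1.** *Under Assumption 2.1, $V(\mu)=\sup_\Phi D(\Phi)$. More precisely, for $R>0$,*
$$0\le V(\mu)-\max_{\Phi\in[-R,0]^N}D(\Phi)\le CK^2/R .$$

**Proof.** By (2.2), $D(\Phi)=\min_{\mu'}\{V(\mu')+\Phi\cdot(\mu-\mu')\}\le V(\mu)$. Since $V$ is convex and continuous, the minimax theorem gives
$$\max_{[-R,0]^N}D=\min_{\mu'}\Big\{V(\mu')+\frac R2|\mu-\mu'|_1\Big\}\ge V(\mu)-\sup_{u\ge0}\Big(CK\sqrt u-\frac R2u\Big).$$
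The last supremum is at most $CK^2/R$. ∎

In a linear market, $J$ is an expectation and we recover the duality of [1]. In general, $J$ is the value of a control problem, which we now solve.

## 3 Markets with a free premium: dual equation and numerical method

### 3.1 Setting

Write $\mathbf W=(W,B)$, with $W$ of dimension $m\ge1$ and $B$ of dimension one. Accordingly, write $\nu=(z,z_0)$. Fix dates $0<t_1<\dots<t_n=T$ and set
$$X_t=(W_{t\wedge t_1},\dots,W_{t\wedge t_n})\in\mathbb R^{mn},\qquad d=mn+1 .$$

**Assumption 3.1.** We have $G^j=g^j(X_T)$ and $f(t,y,\nu)=f(t,X_t,y,\nu)$ for Borel functions that satisfy the bounds of Assumption 2.1 at every $x\in\mathbb R^{mn}$. Each $g^j$ is $K$-Lipschitz, and
$$|f(t,x,y,\nu)-f(t,x',y,\nu)|\le K|x-x'|(1+|y|+|\nu|).$$

**Assumption 3.2** (Free premium). There is $\lambda>0$ such that $z_0\mapsto f(t,x,y,z,z_0)+2\lambda z_0$ is non-increasing.

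Assumptions 2.1, 3.1 and 3.2 are in force until Corollary 3.1.

**Example 3.1** (Two interest rates). In a multidimensional Black–Scholes market with lending rate $\underline r$ and borrowing rate $\bar r$, the driver is
$$f(y,\nu)=-\underline r\,y-\vartheta\cdot\nu+(\bar r-\underline r)(e\cdot\nu-y)^+ .$$
Here $\vartheta$ is the risk premium for the lending rate, and $e\cdot\nu$ is the amount held in stocks. Suppose that the claim is written on some of the stocks only. Take for $B$ any direction orthogonal to their volatility vectors. Assumption 3.2 holds if the premium in this direction is positive for both rates.

**Remark 3.1.** By (2.1) and (2.2), replacing $G$ by $\tilde G$ changes the price by at most $C\|\max_j|G^j-\tilde G^j|\|_2$. Unbounded levels are therefore handled by truncation. Levels that are Lipschitz in the whole path for the uniform norm are handled by linear interpolation, with $n$ polynomial in $mK/\varepsilon$.

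For $\beta=(\beta',\beta_0)\in\mathbb R^m\times\mathbb R$, set
$$\mathcal B=\{\beta:\ |\beta|\le2L,\ \beta_0\le-\lambda\},\qquad\mathcal K=[-L,L]\times\mathcal B .$$
Any ball of radius $\lambda$ centred at a gradient $\nabla_\nu f$ is contained in $\mathcal B$. Hence
$$f(t,x,y,\nu')-f(t,x,y,\nu)\le\max_{\beta\in\mathcal B}\beta\cdot(\nu'-\nu)-\lambda|\nu'-\nu| . \tag{3.1}$$

For $\mathbf p=(U,Q,A)\in\mathbb R\times\mathbb R^m\times\mathbb R$ and $\bar Q=(Q,0)$, define
$$\mathcal H(t,x,\mathbf p)=\min_{\nu}\max_{\beta\in\mathcal B}\Big\{f(t,x,U,\nu)+\beta\cdot(\bar Q-\nu)-\tfrac12|\beta|^2A\Big\}. \tag{3.2}$$
By (3.1), the minimum is attained, and minimisers satisfy $|\nu-\bar Q|\le4L^2|A|/\lambda$. It follows that
$$|\mathcal H(t,x,0)|\le K,\qquad|\mathcal H(t,x,\mathbf p)-\mathcal H(t,x',\mathbf p)|\le CK|x-x'|(1+|\mathbf p|). \tag{3.3}$$

For $A>0$, $\mathcal H$ is the Moreau envelope $\min_\nu\{f(t,x,U,\nu)+|\nu-\bar Q|^2/(2A)\}$. For convex $f$, (3.2) is a convex minimisation in $m+1$ variables.

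We give unit cost to an operation on real numbers, to a uniform or Gaussian draw, and to an evaluation of $g^j$ or of $\mathcal H$.

### 3.2 The dual equation

Fix $\Phi$, normalised by $\max_j\Phi^j=0$. The additional state variable $\ell\in\mathbb R$ will be the logarithm of a deflator. Set
$$\psi(x,\ell)=\min_j\big(g^j(x)-e^{-\ell}\Phi^j\big).$$
Let $\nabla_t=\sum_{i:\,t_i>t}\nabla_{x_i}$ be the gradient in the blocks of $x$ that still move at time $t$, and let $\Delta_t=\nabla_t\cdot\nabla_t$. To a function $\phi(t,x,\ell)$ we associate $\mathbf p=(U,Q,A)$, where
$$U=\phi+\partial_\ell\phi,\qquad Q=\nabla_tU,\qquad A=-\partial_\ell U .$$
The dual equation is
$$\partial_t\phi+\tfrac12\Delta_t\phi+\mathcal H(t,x,\mathbf p)=0,\qquad\phi(T,\cdot)=\psi . \tag{3.4}$$
We only need approximate solutions of (3.4), and we build them from a linear equation. Set
$$c=\frac{16L^4}{\lambda^2},\qquad\kappa=\frac{32L^6}{\lambda^4},\qquad\gamma=2c+\frac{2\kappa}c,\qquad\varrho=\Big(1-\frac{\lambda^4}{32L^4}\Big)^{1/2}<1 .$$

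Call a function *smooth* if it is Borel and bounded, with bounded derivatives of all orders in $(x,\ell)$. Let $\mathsf b$ be an independent Brownian motion with drift $c/2$ and variance rate $c$. For smooth $F$ and $\tilde\psi$, put
$$\phi[F,\tilde\psi](t,x,\ell)=\mathbb E\Big[\tilde\psi(x+X_T-X_t,\ell+\mathsf b_{T-t})+\int_t^TF(s,x+X_s-X_t,\ell+\mathsf b_{s-t})\,ds\Big].$$
This function is smooth and solves $\partial_t\phi+\frac12\Delta_t\phi+F-\frac c2A=0$ for almost every $t$. We denote its triple by $\mathbf p[F,\tilde\psi]$. Equation (3.4) then becomes the fixed point problem
$$F=\mathcal N(\cdot,\mathbf p),\qquad\text{where }\mathcal N=\mathcal H+\tfrac c2A .$$

Define
$$\mathcal L^{\alpha,\beta}\mathbf p=\alpha U+\beta'\cdot Q+\tfrac12(c-|\beta|^2)A,\qquad\mathcal R(\mathbf p)=\max_{(\alpha,\beta)\in\mathcal K}|\mathcal L^{\alpha,\beta}\mathbf p| .$$
By (3.2),
$$|\mathcal N(t,x,\mathbf p)-\mathcal N(t,x,\tilde{\mathbf p})|\le\mathcal R(\mathbf p-\tilde{\mathbf p})\le C|\mathbf p-\tilde{\mathbf p}| . \tag{3.5}$$

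For $\sigma\in\mathbb R^d$, let $F^\sigma$ be the translate of $F$ by $\sigma$ in the variables $(x,\ell)$. We use the norms
$$\|F\|_0^2=\mathbb E\int_0^T\!\!\int_{\mathbb R}e^{\gamma t-|\ell|}\,|F(t,X_t,\ell)|^2\,d\ell\,dt,\qquad\|F\|=\sup_\sigma\|F^\sigma\|_0,$$
$$[\tilde\psi]^2=\sup_\sigma\int_{\mathbb R}e^{-|\ell|}\,|(\tilde\psi+\partial_\ell\tilde\psi)^\sigma(0,\ell)|^2\,d\ell .$$
Let $\mathcal M_\tau F=\mathbb E[F^{\tau\xi}]$, with $\xi$ a standard Gaussian vector of $\mathbb R^d$. This operator maps bounded Borel functions to smooth ones, and it does not increase $\|\cdot\|$ or $[\cdot]$.

The next estimate is the source of the logarithmic number of layers.

**Lemma 3.1.** *For smooth $F$ and $\tilde\psi$, the triple $\mathbf p=\mathbf p[F,\tilde\psi]$ satisfies*
$$\|\mathcal R(\mathbf p)\|\le\varrho\|F\|+C[\tilde\psi],\qquad\|\mathbf p\|\le C(\|F\|+[\tilde\psi]).$$

**Proof.** The map $(F,\tilde\psi)\mapsto\mathbf p$ commutes with translations, so it is enough to work with $\|\cdot\|_0$ and its scalar product.

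**Step 1.** Put $h=F-\frac c2A$. For fixed $\ell$,
$$dU(t,X_t,\ell)=-(h+\partial_\ell h)\,dt+Q\cdot dW_t .$$
Apply Itô's formula to $e^{\gamma t}U^2$, integrate against $e^{-|\ell|}d\ell$, and integrate by parts in $\ell$. This gives
$$\gamma\|U\|_0^2+\|Q\|_0^2\le e^{\gamma T}[\tilde\psi]^2+2\langle A,h\rangle+4\|U\|_0\|h\|_0 .$$
Multiply by $c/2$. Since $F=h+\frac c2A$, we have $c\langle A,h\rangle=\|F\|_0^2-\|\frac c2A\|_0^2-\|h\|_0^2$. Also, $2c\|U\|_0\|h\|_0-\|h\|_0^2\le c^2\|U\|_0^2$ and $c\gamma/2-c^2=\kappa$. Therefore
$$\kappa\|U\|_0^2+\tfrac c2\|Q\|_0^2+\|\tfrac c2A\|_0^2\le\|F\|_0^2+\tfrac c2e^{\gamma T}[\tilde\psi]^2 . \tag{3.6}$$
This proves the second claim.

**Step 2.** For $(\alpha,\beta)\in\mathcal K$, the Cauchy–Schwarz inequality gives
$$|\mathcal L^{\alpha,\beta}\mathbf p|^2\le\Big(\frac{\alpha^2}\kappa+\frac{2|\beta'|^2}c+\Big(1-\frac{|\beta|^2}c\Big)^2\Big)\Big(\kappa U^2+\tfrac c2|Q|^2+(\tfrac c2A)^2\Big).$$
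The first-order terms in $|\beta'|^2$ cancel, and the first factor equals
$$1+\frac{\alpha^2}\kappa-\frac{2\beta_0^2}c+\frac{|\beta|^4}{c^2}\le1+\frac{\lambda^4}{L^4}\Big(\frac1{32}-\frac18+\frac1{16}\Big)=\varrho^2 .$$
Take the maximum over $\mathcal K$ and use (3.6). ∎

A *control* is a progressive process $(\alpha,\beta)$ with values in $\mathcal K$. Its deflator solves
$$d\Gamma_t=\Gamma_t(\alpha_t\,dt+\beta_t\cdot d\mathbf W_t),$$
with $\Gamma_0=1$ unless stated otherwise. We set $\ell_t=\log\Gamma_t$. For $\phi=\phi[F,\tilde\psi]$, Itô's formula applied to $\Gamma_t\phi(t,X_t,\ell_t)$ gives
$$\mathbb E\big[\Gamma_T\tilde\psi(X_T,\ell_T)\big]=\phi(0,0,0)+\mathbb E\int_0^T\Gamma_t\,(\mathcal L^{\alpha_t,\beta_t}\mathbf p-F)(t,X_t,\ell_t)\,dt . \tag{3.7}$$

**Lemma 3.2.** *Let $F$ be bounded, Borel, and continuous in $(x,\ell)$. For every control,*
$$\mathbb E\int_0^T\Gamma_t\,|F(t,X_t,\ell_t)|\,dt\le C\|F\| .$$

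**Proof.** Controls can be approximated in $L^2(dt\otimes d\mathbb P)$ by step controls, and the left-hand side passes to the limit. So fix a step control, with grid $(s_i)$. Let $\mathsf C$ be the best constant in the inequality for this control.

We first check that $\mathsf C<\infty$. Let $t\in(s_i,s_{i+1})$. Conditionally on $\mathcal F_{s_i}$ and on $W$, the variable $\ell_t$ is Gaussian with variance at least $\lambda^2(t-s_i)$. Moreover, $\mathbb E[e^{3|\ell_t|}]\le C$. By the Cauchy–Schwarz inequality,
$$\mathbb E\big[\Gamma_t|F(t,X_t,\ell_t)|\big]\le C(t-s_i)^{-1/4}\Big(\mathbb E\int e^{-|\ell|}F(t,X_t,\ell)^2d\ell\Big)^{1/2}.$$
Integrating in time gives $\mathsf C<\infty$. The same computation with $\mathsf b_t$ in place of $\ell_t$ shows that, for smooth $F$,
$$|\phi[F,0](0,0,0)|\le C\|F\| . \tag{3.8}$$

Now apply (3.7) to the source $\mathcal M_\tau|F|$, with $\tilde\psi=0$. By (3.8), the definition of $\mathsf C$ and Lemma 3.1,
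$$\mathbb E\int_0^T\Gamma_t\,\mathcal M_\tau|F|\,dt\le C\|F\|+\mathsf C\|\mathcal R(\mathbf p)\|\le(C+\varrho\mathsf C)\|F\| .$$
Letting $\tau\to0$ gives $\mathsf C\le C+\varrho\mathsf C$, so $\mathsf C\le C/(1-\varrho)$. ∎

We now connect the equation with the hedging problem. Since $f$ is not convex, there is no global dual control problem. It is replaced by a min-max inequality on each time step. For a positive $q\in L^2(\mathcal F_s)$, set
$$\mathcal V_s(q)=\inf_\chi\mathbb E\big[qY_s[G^\chi]-\Phi^\chi\big].$$
Then $\mathcal V_0(1)=J(\Phi)$ and $\mathcal V_T(q)=\mathbb E[q\,\psi(X_T,\log q)]$. Write also
$$\Lambda_t(y,\nu)=f(t,X_t,y,\nu)-\alpha_ty-\beta_t\cdot\nu .$$
If $(y,\nu)$ is a wealth process together with its strategy, then $\Gamma y$ has drift $-\Gamma\Lambda(y,\nu)$.

**Lemma 3.3.** *Let $s<s'$, and let $(\bar y,\bar\nu)$ be any bounded progressive process on $[s,s']$. Then*
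$$\mathcal V_s(q)\le\sup_{(\alpha,\beta)}\Big\{\mathcal V_{s'}(\Gamma_{s'})+\mathbb E\int_s^{s'}\Gamma_t\Lambda_t(\bar y_t,\bar\nu_t)\,dt\Big\},$$
*where the supremum is over controls on $[s,s']$ and $\Gamma_s=q$.*

The proof is given after that of the following proposition.

**Proposition 3.1.** *Let $F$ and $\tilde\psi$ be smooth. Set $\phi=\phi[F,\tilde\psi]$, $\mathbf p=\mathbf p[F,\tilde\psi]$ and $r=F-\mathcal N(\cdot,\mathbf p)$. Then*
$$|J(\Phi)-\phi(0,0,0)|\le C\big(\|r\|+\sup|\tilde\psi-\psi|\big).$$

**Proof.** Call the right-hand side $\epsilon_0$, allowing its constant to increase. For a control and a square integrable progressive process $(y,\nu)$, put
$$\Xi_t(\ell)=\Lambda_t(y_t,\nu_t)+\mathcal L^{\alpha_t,\beta_t}\mathbf p(t,X_t,\ell)-\mathcal N\big(t,X_t,\mathbf p(t,X_t,\ell)\big).$$
By (3.7) and Lemma 3.2,
$$\Big|\,\mathbb E\Big[\Gamma_T\psi(X_T,\ell_T)+\int_0^T\Gamma_t\Lambda_t\,dt\Big]-\phi(0,0,0)-\mathbb E\int_0^T\Gamma_t\Xi_t(\ell_t)\,dt\,\Big|\le\epsilon_0 . \tag{3.9}$$
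The function $\Xi_t$ is Lipschitz in $\ell$, with a constant that does not depend on $(y,\nu,\alpha,\beta)$. Take a uniform grid $(s_i)$ of mesh $h$. Replacing $\Xi_t(\ell_t)$ by $\Xi_t(\ell_{s_i})$ on each $[s_i,s_{i+1})$ changes the last expectation in (3.9) by $O(\sqrt h)$, uniformly.

**Step 1: lower bound.** Given a plan $\chi$, take $(y,\nu)=(Y[G^\chi],Z[G^\chi])$. Step after step, choose $(\alpha_t,\beta_t)$ as a measurable maximiser of $\Xi_t(\ell_{s_i})$. Since $f(y,\nu)+L|U-y|\ge f(U,\nu)$, definition (3.2) gives $\Xi_t(\ell_{s_i})\ge0$. On the other hand,
$$\mathbb E\int_0^T\Gamma_t\Lambda_t\,dt=y_0-\mathbb E[\Gamma_TG^\chi],\qquad\Gamma_T\big(\psi(X_T,\ell_T)-G^\chi\big)\le-\Phi^\chi .$$
Thus (3.9) yields $y_0-\mathbb E[\Phi^\chi]\ge\phi(0,0,0)-\epsilon_0-O(\sqrt h)$. Let $h\to0$ and minimise over $\chi$.

**Step 2: upper bound.** Suppose that the control has been built up to time $s_i$. On $[s_i,s_{i+1})$, let $y_t=U(t,X_t,\ell_{s_i})$, and let $\nu_t$ be a measurable minimiser in (3.2) at $\mathbf p(t,X_t,\ell_{s_i})$. This process is bounded, and $\Xi_t(\ell_{s_i})\le0$ for every value of $(\alpha_t,\beta_t)$.

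Apply Lemma 3.3 with $q=\Gamma_{s_i}$, and extend the control by one that attains the supremum up to $h^2$. Summing over the steps, we get
$$J(\Phi)\le\mathbb E\Big[\Gamma_T\psi(X_T,\ell_T)+\int_0^T\Gamma_t\Lambda_t\,dt\Big]+Th\le\phi(0,0,0)+\epsilon_0+O(\sqrt h).$$
Let $h\to0$. ∎

**Proof of Lemma 3.3.** Consider the following bounded subsets of $L^2(\mathcal F_{s'})\times\mathbb R$:
$$\mathcal D=\Big\{\Big(\Gamma_{s'},\ \mathbb E\int_s^{s'}\Gamma_t\Lambda_t(\bar y_t,\bar\nu_t)\,dt\Big):(\alpha,\beta)\text{ a control}\Big\},\qquad\mathcal E=\big\{(Y_{s'}[G^\chi],\ \mathbb E[\Phi^\chi]):\chi\text{ a plan}\big\}.$$
Pair them by $\Pi((\zeta,u),(\eta,v))=\mathbb E[\zeta\eta]+u-v$. The claim is that $\mathcal V_s(q)\le\sup_{\mathcal D}\inf_{\mathcal E}\Pi$.

**Step 1.** Given $\chi$, let $(y,\nu)$ replicate $G^\chi$. By (3.1) and the Lipschitz property in $y$, there is a control for which $\Lambda_t(y_t,\nu_t)\le\Lambda_t(\bar y_t,\bar\nu_t)$. Itô's formula for $\Gamma y$ then gives
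$$\mathcal V_s(q)\le\inf_{\mathcal E}\sup_{\mathcal D}\Pi .$$

**Step 2.** We show that this value is unchanged when $\mathcal E$ is replaced by its convex hull. Take finitely many plans $\chi^i$ and weights $p_i$. Choose a partition $(E_i)$ with $\mathbb P(E_i)=p_i$ that is measurable with respect to $\mathbf W_{s'}-\mathbf W_{s'-\delta}$. Set $\chi=\sum_i\mathbf 1_{E_i}\chi^i$.

Since $E_i$ is independent of $\mathcal F_{s'-\delta}$, every $\eta\in L^2(\mathcal F_{s'})$ satisfies
$$\big|\mathbb E[\Gamma_{s'}(\mathbf 1_{E_i}-p_i)\eta]\big|\le C\|q\|_2\big(\sqrt\delta\,\|\eta\|_2+\|\eta-\mathbb E_{s'-\delta}\eta\|_2\big).$$
The right-hand side tends to $0$ with $\delta$, uniformly over controls. In the same way, $\mathbb E[(\mathbf 1_{E_i}-p_i)\,\mathbb E_{s'}\Phi^{\chi^i}]\to0$. By locality, the payoff $\Pi$ of $\chi$ converges uniformly on $\mathcal D$ to the weighted average of the payoffs of the $\chi^i$.

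**Step 3.** The set of processes $(\Gamma,\Gamma\alpha,\Gamma\beta)$ is convex, because $\mathcal K$ is convex and the dynamics is linear in this triple. Hence $\mathcal D$ is convex, and its closure is weakly compact. By the minimax theorem [17],
$$\inf_{\operatorname{conv}\mathcal E}\ \sup_{\overline{\mathcal D}}\ \Pi=\sup_{\overline{\mathcal D}}\ \inf_{\mathcal E}\ \Pi .$$
Since $\inf_{\mathcal E}\Pi$ is continuous for the norm, the closure can be removed. ∎

### 3.3 Numerical method

Fix $\tau$ with $0<\tau\sqrt d\le1$, and write $\mathcal M=\mathcal M_\tau$. Starting from $F_0=0$, define
$$\phi_k=\phi[\mathcal MF_k,\mathcal M\psi],\qquad\mathbf p_k=\mathbf p[\mathcal MF_k,\mathcal M\psi],\qquad F_{k+1}=\mathcal N(\cdot,\mathbf p_k).$$
By induction, each $F_k$ is bounded and Borel, so the iteration is well defined.

**Proposition 3.2.** *We have $\|F_k\|\le CK$, and*
$$|J(\Phi)-\phi_k(0,0,0)|\le CK^2\big(\varrho^k+(\tau\sqrt d)^{1/2}\big),$$
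*uniformly in $N$ and $\Phi$.*

**Proof.** **Step 1: the terminal condition.** Since $\max_j\Phi^j=0$, we have $|\psi|\le K$. The function $u=\psi+\partial_\ell\psi$ is the derivative, at $q=e^\ell$, of the concave function $q\mapsto\min_j(qg^j-\Phi^j)$. Hence $u$ is non-increasing in $\ell$ and $|u|\le K$. In particular,
$$[\psi]\le CK,\qquad\sup|\mathcal M\psi-\psi|\le CK\tau\sqrt d .$$

We claim that $[\psi^\sigma-\psi]^2\le CK^2|\sigma|$. For a translation in $\ell$, this follows from the monotonicity of $u$. For a translation in $x$, put $\delta\psi=\psi^\sigma-\psi$ and $\delta u=\delta\psi+\partial_\ell\delta\psi$. Then $|\delta\psi|\le K|\sigma|$, $|\delta u|\le2K$, and $\delta u$ has total variation at most $4K$ in $\ell$. An integration by parts gives
$$\int e^{-|\ell|}(\delta u)^2\,d\ell=\int e^{-|\ell|}\delta u\,\delta\psi\,d\ell-\int\delta\psi\;d\big(e^{-|\ell|}\delta u\big)\le12K^2|\sigma| .$$

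**Step 2: contraction.** By (3.3), (3.5) and Lemma 3.1, $\|F_1\|\le CK$ and $\|F_{k+1}-F_k\|\le\varrho\|F_k-F_{k-1}\|$. Therefore
$$\|F_{k+1}-F_k\|\le CK\varrho^k,\qquad\|F_k\|+\|\mathbf p_k\|\le CK .$$
The same estimates, applied to translates, give
$$\|F_{k+1}^\sigma-F_{k+1}\|\le\varrho\|F_k^\sigma-F_k\|+C[\psi^\sigma-\psi]+CK|\sigma|(1+\|\mathbf p_k\|).$$
Hence $\|F_k^\sigma-F_k\|\le CK^2(|\sigma|^{1/2}+|\sigma|)$ for all $k$. Averaging over $\sigma=\tau\xi$ gives
$$\|\mathcal MF_k-F_k\|\le CK^2(\tau\sqrt d)^{1/2}.$$

**Step 3.** The residual of $\phi_k$ is $r=(\mathcal MF_k-F_k)+(F_k-F_{k+1})$. Apply Proposition 3.1. ∎

We now replace expectations by averages. Write $\xi=(\xi',\xi_0)$, with $\xi'=(\xi_1,\dots,\xi_n)\in(\mathbb R^m)^n$. Derivatives are moved onto the Gaussian density of the mollifier by means of the weights
$$\pi_t(\xi)=\Big(1+\frac{\xi_0}\tau,\ \ \Big(1+\frac{\xi_0}\tau\Big)\sum_{i:\,t_i>t}\frac{\xi_i}\tau,\ \ -\frac{\xi_0}\tau-\frac{\xi_0^2-1}{\tau^2}\Big).$$

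**Algorithm 1** (Estimator of $J(\Phi)$, with parameters $k,\tau,M$). Set $\hat F_0=0$.

- A *score of order $i$* at $(t,x,\ell)$ is obtained as follows. Draw $\xi$, draw $s$ uniformly on $[t,T]$, and sample
$$\Theta_v=(x+X_v-X_t,\ \ell+\mathsf b_{v-t})+\tau\xi\qquad\text{at }v=s\text{ and }v=T .$$
The score is $\mathsf S=\psi(\Theta_T)+(T-t)\hat F_i(s,\Theta_s)$, where $\hat F_i$ is computed with fresh random numbers.
- To compute $\hat F_{i+1}(t,x,\ell)$, average $\pi_t(\xi)\mathsf S$ over $M$ independent scores of order $i$. Call the result $\hat{\mathbf p}$ and return $\mathcal N(t,x,\hat{\mathbf p})$.
- The estimator $\hat J$ is the average of $M$ independent scores of order $k$ at $(0,0,0)$.

Its cost is $O((d+N)M^{k+1})$ for $M\ge2$.

**Proposition 3.3.** *If $M\ge Cd^2\tau^{-4}$, then*
$$\|\hat J-\phi_k(0,0,0)\|_2\le CKd\,\tau^{-2}M^{-1/2}.$$

**Proof.** Set
$$\bar F_i=\mathbb E\hat F_i,\qquad v_i=(\mathbb E\hat F_i^2)^{1/2},\qquad e_i=\big\|(\mathbb E|\hat F_i-F_i|^2)^{1/2}\big\| .$$
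By induction, $\bar F_i$ and $v_i$ are bounded Borel functions. We have $\|\bar F_i-F_i\|\le e_i$ and $\|v_i\|\le CK+e_i$.

**Step 1: bias.** Gaussian integration by parts shows that $\mathbb E\hat{\mathbf p}=\mathbf p[\mathcal M\bar F_i,\mathcal M\psi]$. By Lemma 3.1,
$$\|\mathcal R(\mathbb E\hat{\mathbf p}-\mathbf p_i)\|\le\varrho e_i .$$

**Step 2: variance.** Let $\bar\pi(\xi)=\sup_t|\pi_t(\xi)|$, so that $\mathbb E\bar\pi^2\le Cd^2\tau^{-4}$. At the point $(t,x,\ell)$,
$$\mathbb E|\hat{\mathbf p}-\mathbb E\hat{\mathbf p}|^2\le\frac CM\,\mathbb E\Big[\bar\pi(\xi)^2\Big(K^2+\int_t^Tv_i(s,\Theta_s)^2ds\Big)\Big].$$
We integrate this bound as in the definition of $\|\cdot\|$, keeping $\xi$ fixed. Adding an independent copy of $X_s-X_t$ to $X_t$ gives the law of $X_s$. The shift $\mathsf b_{s-t}$ multiplies the weight $e^{-|\ell|}$ by at most $e^{|\mathsf b_{s-t}|}$, which has bounded expectation. The shift $\tau\xi$ is absorbed by the supremum over translations. Therefore
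$$\big\|(\mathbb E|\hat{\mathbf p}-\mathbb E\hat{\mathbf p}|^2)^{1/2}\big\|\le Cd\,\tau^{-2}M^{-1/2}(K+e_i).$$

**Step 3.** By (3.5) and the first two steps,
$$e_{i+1}\le\varrho e_i+Cd\,\tau^{-2}M^{-1/2}(K+e_i).$$
Since $e_0=0$ and $M$ is large, $e_k\le CKd\,\tau^{-2}M^{-1/2}$. By (3.8), the bias of $\hat J$ is at most $Ce_k$. The density of $\mathsf b_s+\tau\xi_0$ is at most $Ce^{-|\ell|}/\tau$, so the variance of $\hat J$ is at most $C(K^2+\|v_k\|^2/\tau)/M$. ∎

It remains to maximise over $\Phi$. Let $\hat D(\Phi)$ be the estimator of $D(\Phi)$ obtained by normalising $\Phi$ and running Algorithm 1.

**Algorithm 2** (Non-linear stochastic gradient solver, with parameters $R,\rho,S$ and a step size).

1. Reduce the number of levels by Lemma 2.1(2).
2. Start from $\Phi=0$ and repeat $S$ times: draw a standard Gaussian vector $\zeta$, take a step in the direction $\hat D(\Phi+\rho\zeta)\,\zeta/\rho$, and project onto $[-R,0]^N$.
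3. Return $\hat V=\hat D(\bar\Phi)$, where $\bar\Phi$ is the average of the iterates.

**Theorem 3.1.** *Let Assumptions 2.1, 3.1 and 3.2 hold. There is a constant $C$, depending only on $(L,T,\lambda)$, with the following property. For every $N$, every $\mu$ and every $\varepsilon\in(0,1)$, the parameters of Algorithms 1 and 2 can be chosen so that*
$$\mathbb E|\hat V-V(\mu)|\le\varepsilon,$$
*at a cost of at most*
$$CN+\Big(\frac{2mnK}\varepsilon\Big)^{C\log(2K/\varepsilon)} .$$

**Proof.** **Step 1: reduction.** By Lemma 2.1(2), we may assume $N\le CK^2/\varepsilon^2$, at the price of an error $\varepsilon/4$ and of $O(N)$ initial operations. By Theorem 2.1 with $R=CK^2/\varepsilon$, restricting $\Phi$ to $[-R,0]^N$ adds at most $\varepsilon/4$ to the error.

**Step 2: ascent.** Suppose that $\|\hat D(\Phi)-D(\Phi)\|_2\le\delta\le1$ for every $\Phi$. The function $D_\rho=\mathbb E[D(\cdot+\rho\zeta)]$ is concave, and $|D_\rho-D|\le2\rho\sqrt N$. Choose $\rho=\varepsilon/(32\sqrt N)$.

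The direction used in Algorithm 2 estimates $\nabla D_\rho$ with bias at most $\delta\sqrt N/\rho$. Its second moment is at most $\mathsf G^2=CN(K+R)^2/\rho^2$. Take the step size $R\sqrt N/(\mathsf G\sqrt S)$. Expanding the squared distance from the iterates to a maximiser, and summing, gives
$$\max_{[-R,0]^N}D_\rho-\mathbb E[D_\rho(\bar\Phi)]\le R\sqrt N\Big(\frac{\mathsf G}{\sqrt S}+\frac{\delta\sqrt N}\rho\Big).$$
Choose $S$ and $1/\delta$ polynomial in $K/\varepsilon$, so that this bound and $\delta$ are both at most $\varepsilon/8$. Then $\mathbb E|\hat V-V(\mu)|\le\varepsilon$.

**Step 3: cost.** By Propositions 3.2 and 3.3, accuracy $\delta$ is reached with
$$k=\lceil C\log(2K/\delta)\rceil,\qquad\tau=\frac{\delta^2}{CK^4\sqrt d},\qquad M=\Big\lceil\frac{CK^2d^2}{\tau^4\delta^2}\Big\rceil .$$
Thus $k\le C\log(2K/\varepsilon)$, and $M$ is polynomial in $mnK/\varepsilon$. The total cost of the $S+1$ calls is $O(S(d+N)M^{k+1})$. ∎

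A market without a free premium can be approximated by markets that have one.

**Corollary 3.1.** *Consider a market driven by $W$ alone, under Assumptions 2.1 and 3.1. For every $\varepsilon>0$, the price can be computed with mean absolute error $\varepsilon$ at cost $C'N+C'(mn)^{C'}$, where $C'$ depends only on $(L,T,K,\varepsilon)$.*

**Proof.** Add an independent Brownian motion $B$ and use the driver $f-2\lambda z_0$, with $\lambda\le1$. For $\lambda=0$, the price is unchanged by Lemma A.1. By the stability of backward equations with respect to the driver [16] and by (2.1), the term $2\lambda z_0$ changes each $Y_0[G^\chi]$ by at most $C_0K\lambda$. Here $C_0$ depends only on $(L,T)$. Apply Theorem 3.1 to the enlarged market, with $\lambda=\min(1,\varepsilon/(2C_0K))$ and accuracy $\min(\varepsilon,1)/2$. ∎

## 4 Conclusion

The duality behind the linear algorithm of [1] holds for every Lipschitz driver, and the dual function requires only one additional state variable. When the market offers a premium unrelated to the claim, that premium makes the dual equation uniformly parabolic in this variable. A logarithmic number of linear problems then gives the price, for any number of constraints and any size of the frictions.

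Two questions remain open here. The first is whether the quasi-polynomial bound holds without Assumption 3.2. Our contraction factor is $1-O(\lambda^4)$, so a different argument would be needed. The second is to identify the drivers and claims for which the cost can be made polynomial.

## A An asset without premium

**Lemma A.1.** *Let Assumptions 2.1 and 3.1 hold, with $f$ independent of $z_0$. Then $V(\mu)$ is the same in the market driven by $(W,B)$ and in the market driven by $W$ alone.*

**Proof.** A plan that depends only on $W$ has the same price in both markets, which gives one inequality. For the other, take a plan $\chi$ with law $\mu$ in the larger market. Let $y=Y_0[G^\chi]$ and fix $\eta>0$.

**Step 1.** For a grid $s_i=ih$, write $\Delta_i=B_{s_{i+1}}-B_{s_i}$. Approximate $Z[G^\chi]$ by a bounded step strategy $(z_i,z_{0,i})$, whose values are continuous functions of the earlier grid increments of $(W,B)$. Approximate $\chi$ by a plan $\tilde\chi$ that is an almost everywhere continuous function of the grid increments. Let $\tilde y$ solve
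$$\tilde y_t=y-\int_0^tf(s,X_s,\tilde y_s,z_s)\,ds+\int_0^tz_s\cdot dW_s+\sum_{s_{i+1}\le t}z_{0,i}\Delta_i .$$
Crediting the gains on $B$ at the end of each step changes terminal wealth by $O(\sqrt h)$ in $L^2$. After refining the grid, we may therefore assume that $\mathbb P(\tilde\chi\ne\chi)\le\eta$ and $\|\tilde y_T-G^{\tilde\chi}\|_2\le\eta$.

**Step 2.** Replace each $\Delta_i$ by
$$\Delta_i^\delta=\sqrt{h/\delta}\,\big(W^1_{s_{i+1}}-W^1_{s_{i+1}-\delta}\big),$$
and call the resulting variables $\tilde y^\delta$ and $\tilde\chi^\delta$. As $\delta\to0$, the Gaussian family $(W,\Delta^\delta)$ converges in law to $(W,\Delta)$. The variable $\tilde y_T$ is a continuous functional of $(W,\Delta)$ with linear growth. Hence the law of $\tilde\chi^\delta$ converges to that of $\tilde\chi$, and
$$\limsup_{\delta\to0}\|\tilde y_T^\delta-G^{\tilde\chi^\delta}\|_2\le\eta .$$

In the smaller market, follow the strategy $z$, and add the position $z_{0,i}\sqrt{h/\delta}$ in $W^1$ during $[s_{i+1}-\delta,s_{i+1})$. This position earns $z_{0,i}\Delta_i^\delta$ and changes the integral of the driver by $O(\sqrt\delta)$. The terminal wealth is thus $\tilde y_T^\delta+O(\sqrt\delta)$ in $L^2$. By (2.1),
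$$\limsup_{\delta\to0}Y_0[G^{\tilde\chi^\delta}]\le y+C\eta .$$
Use Lemma 2.1(1) in the smaller market, and let $\eta\to0$. ∎
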